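\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\resto}{\upharpoonright}

\begin{document}
\title{Maximal elementary subrelations for nonsingular actions on bundles of hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
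\maketitle

\begin{abstract}
Let a nonsingular equivalence relation act on a bundle of hyperbolic spaces so that stabilizers of boundary sections are discrete. This covers proper actions, treeings and acylindrical actions of groups. We prove that every nowhere smooth elementary subrelation lies in a unique maximal elementary subrelation, extending theorems of Bowen and of Tserunyan and Tucker-Drob on maximal amenable subrelations. We answer two questions of Bowen, on limit sets of parabolic subrelations and on quasi-normalizers. We also show that uniqueness fails for von Neumann subalgebras of a crossed product by a free group.
\end{abstract}

\tableofcontents

\section{Introduction}

Bowen \cite{bowen} studied ergodic probability-measure-preserving (pmp) equivalence relations acting properly on bundles of hyperbolic spaces with compact orbit closures. His main theorem says that an aperiodic amenable subrelation has only one maximal amenable extension. Tserunyan and Tucker-Drob \cite{ttd2} recently proved this for treeable relations without an invariant measure. The aim of this paper is to find out how far such uniqueness goes. We remove invariance, ergodicity and compactness, and we replace properness by a condition at infinity. We begin with the terminology.

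Let $(X,\mu)$ be a standard probability space and $\cR$ a countable Borel equivalence relation on $X$. We assume only that $\cR$ is {\bf nonsingular}: saturations of null sets are null. Null sets are discarded without comment. The Radon--Nikodym cocycle $D$ is determined by $\mu(\phi A)=\int_A D(\phi x,x)\,d\mu(x)$ for Borel injections $\phi$ with graph in $\cR$. The full group is denoted $[\cR]$. A subrelation $\cS\le\cR$ is {\bf nowhere smooth} if no non-null Borel set meets every $\cS$-class in at most one point. In the pmp case this means that $\cS$ is aperiodic.

\begin{defn}[Bundles and actions, after \cite{bowen}]
A {\bf bundle of hyperbolic spaces} is a standard Borel space $\sH$ with a Borel surjection onto $X$ and a Borel fiberwise metric $d$ making each fiber $\sH_x$ geodesic and Gromov hyperbolic. We require a sequence of Borel sections that is dense in every fiber. An {\bf action} of $\cR$ is a Borel family of isometries $\alpha(x,y):\sH_y\to\sH_x$, for $(x,y)\in\cR$, with $\alpha(x,y)\alpha(y,z)=\alpha(x,z)$. We fix a Borel section $\sigma$ and put
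$$\sigma_x(y)=\alpha(x,y)\sigma(y),\qquad d_\sigma(x,y)=d(\sigma(x),\sigma_x(y)).$$
\end{defn}

\begin{defn}[Elementary and elliptic subrelations]
A {\bf boundary section} is a map $x\mapsto\xi(x)\in\partial\sH_x$, defined on a Borel subset of $X$, which is a fiberwise limit of Borel sections of $\sH$. A {\bf finite field} assigns to each $x\in X$ a nonempty set $E_x=\{\xi_1(x),\dots,\xi_{k(x)}(x)\}$, where $k$ is Borel and the $\xi_i$ are boundary sections. A subrelation $\cS$ is
\begin{itemize}
\item {\bf elementary} if some finite field satisfies $\alpha(x,y)E_y=E_x$ for all $(x,y)\in\cS$;
\item {\bf nowhere elliptic} if $d_\sigma$ is unbounded on $\cS\resto Y$ for every non-null Borel set $Y$.
\end{itemize}
\end{defn}

A nowhere elliptic subrelation is nowhere smooth. Our only hypothesis on the action is the following.

\begin{defn}[Discreteness at infinity]
A subrelation $\cS$ is {\bf discrete} if for every $r$ its domain has a countable Borel partition such that $d_\sigma(x,y)>r$ whenever $x\ne y$ are $\cS$-equivalent and lie in the same piece. The action is {\bf discrete at infinity} if
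$$\Stab(\xi)=\{(x,y)\in\cR:~\alpha(x,y)\xi(y)=\xi(x)\}$$
is discrete for every boundary section $\xi$.
\end{defn}

These notions do not depend on $\sigma$, because two sections are a bounded distance apart on each piece of some countable partition.

\begin{example}\label{ex:main}
The following actions are discrete at infinity (Proposition \ref{prop:examples}).
\begin{enumerate}
\item {\bf Proper actions}, for which every $d_\sigma$-ball in an $\cR$-class is finite.
\item {\bf Treeings}. Here $\sH_x$ is the tree on $[x]_\cR$, which need not be locally finite, and $\sigma(x)=x$.
\item {\bf Acylindrical actions}. Let a countable group $G$ act on a separable geodesic hyperbolic space $\cH$ acylindrically: for every $r$ there are $L,N$ such that at most $N$ elements move each of two points at distance at least $L$ by at most $r$. Let $\cR$ be the orbit relation of a free nonsingular action of $G$, let $\sH=X\times\cH$, and let $\alpha(gx,x)=g$.
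\end{enumerate}
\end{example}

\subsection{Maximal subrelations}

Our main result is the following. For $\phi\in[\cR]$ we write $\phi\cS=\{(\phi x,\phi y):(x,y)\in\cS\}$.

\begin{thm}\label{thm:main}
Suppose the action is discrete at infinity and $\cS\le\cR$ is nowhere smooth and elementary. Then $\cS$ lies in a unique maximal elementary subrelation $\cM$. This subrelation contains every elementary extension of $\cS$. It also contains the graph of every $\phi\in[\cR]$ for which $\cS\cap\phi\cS$ is nowhere smooth.
\end{thm}

The theorem is false for general actions, even pmp actions on locally finite trees (Example \ref{ex:SL2}). It has the following consequence for amenable subrelations.

\begin{thm}\label{thm:amenable}
Suppose the action is discrete at infinity and $\cS\le\cR$ is amenable and nowhere elliptic. Then $\cS$ is elementary, and its maximal elementary extension $\cM$ contains every amenable extension of $\cS$. So whenever $\cM$ is amenable, it is the unique maximal amenable subrelation containing $\cS$. This is always the case if $\cS$ preserves a field of two-point sets.
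\end{thm}

\begin{cor}\label{cor:list}
Every nowhere smooth amenable subrelation of the nonsingular relation $\cR$ has a unique maximal amenable extension in each of these cases:
\begin{enumerate}
\item $\cR$ is treeable;
\item $\cR$ has a hyperbolic graphing of bounded degree;
\item $\cR$ is generated by a free action of a finitely generated group that is hyperbolic relative to amenable subgroups.
\end{enumerate}
If $\cR$ is generated by a free action of the mapping class group of a closed orientable surface of genus at least two, the same holds for amenable subrelations that are nowhere elliptic on the curve graph.
\end{cor}

Case (1) is the theorem of \cite{ttd2}.

\begin{remark}
Theorem \ref{thm:amenable} contains \cite[Theorem 1.3]{bowen} whenever elementary subrelations are amenable. The latter is a genuine extra condition. It does not follow from the hypotheses stated in the arXiv version of \cite{bowen}, and without it the conclusion of that theorem can fail (Example \ref{ex:horoball}). This is why we state Theorem \ref{thm:main} for elementary subrelations.
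\end{remark}

\subsection{Limit sets}

The subrelation $\cM$ is the stabilizer of a limit set. Adapting a definition of \cite{ttd1,ttd2}, let the {\bf nonvanishing limit set} $\cL_x(\cS)\subset\partial\sH_x$ consist of all limits of sequences $\sigma_x(y_n)$ with
$$y_n\in[x]_\cS,\qquad \inf_n D(y_n,x)>0.$$
If $\mu$ is invariant, this is the ordinary limit set of the orbit.

\begin{thm}\label{thm:limit}
Suppose the action is discrete at infinity and $\cS\le\cR$ is nowhere smooth and elementary. Then $\cL_x(\cS)$ has one or two points for a.e.\ $x$, and $\cL(\cS)$ is the largest $\cS$-invariant finite field.
\end{thm}

Bowen calls an aperiodic hyperfinite pmp subrelation {\bf parabolic} if it has a single invariant field of boundary measures and these are point masses. He asks whether its limit set must then be one point \cite[\S1.3.3]{bowen}. The answer is yes: if it had two points on a non-null set, uniform measure on the limit set would be a second invariant field.

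Theorems \ref{thm:amenable} and \ref{thm:limit} also show that the leaves of a locally finite hyperbolic graphing of an amenable pmp relation have at most two boundary points, as Kaimanovich expected \cite{kaimanovich}.

\subsection{Other results}

\subsubsection{Rank 1}
A pmp relation has {\bf rank 1} if each aperiodic amenable subrelation has a unique maximal amenable extension. Let $N^q(\cS)$ be the group generated by those $\phi\in[\cR]$ for which $\cS\cap\phi\cS$ is aperiodic. Bowen proved that in an ergodic relation of rank 1, $\cS$ and $N^q(\cS)$ generate an amenable relation for every aperiodic amenable $\cS$ \cite[Theorem 4.4]{bowen}. He left the converse open. It holds.

\begin{thm}\label{thm:converse}
Let $\cR$ be pmp. If $\cS$ and $N^q(\cS)$ generate an amenable relation for every aperiodic amenable $\cS\le\cR$, then $\cR$ has rank 1.
\end{thm}

\subsubsection{Von Neumann subalgebras}
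For pmp $\cR$, subrelations correspond to von Neumann subalgebras of $L(\cR)$ that contain $L^\infty(X)$. Aperiodicity corresponds to the absence of a corner that intertwines into $L^\infty(X)$ in the sense of Popa \cite{popa}. The natural strengthening of Corollary \ref{cor:list} would allow all subalgebras with this last property, whether or not they contain $L^\infty(X)$. That strengthening is false, already for free groups.

\begin{thm}\label{thm:vN}
There is a free ergodic pmp action of $\F_2$ on a space $X$ such that $M=L^\infty(X)\rtimes\F_2$ contains amenable von Neumann subalgebras $P,Q$ and a Haar unitary $t\in P\cap Q$ with the following properties:
\begin{itemize}
\item $\|E_{L^\infty(X)}(m\,t^n\,m')\|_2\to0$ as $|n|\to\infty$ for all $m,m'\in M$;
\item $P$ and $Q$ generate a non-amenable algebra.
\end{itemize}
Thus no corner of $W^*(t)$ intertwines into $L^\infty(X)$, and yet $W^*(t)$ has two distinct maximal amenable extensions.
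\end{thm}

This contrasts with free group factors. There every diffuse amenable subalgebra has a unique maximal amenable extension, as conjectured by Peterson and Thom \cite{pt} and proved in \cite{hayes,belinschi,bordenave}. The same is conjectured for the von Neumann algebra of any hyperbolic group \cite[Conjecture 5.7]{acfi}. We do not settle that conjecture. Theorem \ref{thm:vN} shows only that it cannot be deduced from a version relative to a Cartan subalgebra.

\subsection{Related literature}

The use of invariant pairs of boundary points goes back to Adams \cite{adams-trees} and Kaimanovich \cite{kaimanovich}. Kida \cite{kida} developed it for mapping class groups. The group-theoretic model for Theorem \ref{thm:main} is the maximal elementary subgroup of a loxodromic element \cite{dgo}.

Our main argument descends from the proof of \cite[Theorem 3.5]{bowen}, which applies mass transport to a map that moves points toward a fixed end. That proof starts from a loxodromic subrelation. We apply the map to branch points of the limit set instead, much as Burton and Keane count trifurcations \cite{bk}, and so need no such subrelation.

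For treeings, Theorem \ref{thm:limit} is due to Tserunyan and Tucker-Drob \cite{ttd2}. They use retractions along the tree and their nonsingular Adams dichotomy \cite{ttd1}. We instead reduce to the pmp case with a finite piece of Maharam's extension \cite{maharam}. Our use of horofunctions in non-proper spaces follows Maher and Tiozzo \cite{mt}.

\subsection{Organization}

The appendices collect the facts we use about hyperbolic spaces and equivalence relations. Example \ref{ex:main} is verified in \S\ref{sec:discrete}. Theorem \ref{thm:limit} is proved in \S\ref{sec:limit}. Theorems \ref{thm:main}, \ref{thm:amenable} and \ref{thm:converse} and Corollary \ref{cor:list} are proved in \S\ref{sec:maximal}. Theorem \ref{thm:vN} is proved in \S\ref{sec:vN}, which is independent of the rest.

\section{Discreteness at infinity}\label{sec:discrete}

The best hyperbolicity constant of $\sH_x$ is an invariant Borel function of $x$. After splitting $X$ into countably many invariant sets, we may therefore assume that one constant $\delta\ge1$, as in Appendix \ref{app:geometry}, works for all fibers.

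\begin{prop}\label{prop:examples}
The actions in Example \ref{ex:main} are discrete at infinity. In cases (1) and (2), every nowhere smooth subrelation is nowhere elliptic.
\end{prop}

\begin{proof}
Fix a boundary section $\xi$ and an integer $r\ge0$. Join $x\neq y$ by an edge if $(x,y)\in\Stab(\xi)$ and $d_\sigma(x,y)\le r$. A locally finite Borel graph has a countable Borel coloring \cite{kst}. So it suffices to find a countable partition on whose pieces this graph is locally finite. In case (1) the graph is already locally finite.

In case (2), let $m(x)$ be the vertex at distance $r$ from $x$ on the ray to $\xi(x)$. If $x$ and $y$ are joined, then $m(x)$ is one of the first $2r+1$ vertices on the ray from $y$. The map $m$ is countable-to-one, so its domain splits into countably many pieces on which it is injective. On each piece the degrees are at most $2r+1$.

In case (3), take $\sigma$ to be a constant $o\in\cH$. Put $r'=3r+4\delta+2$, and let $L,N$ be acylindricity constants for $r'$. For each $x$, choose $q(x)$ in a fixed countable dense subset of $\cH$ with
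$$L\le d(o,q(x))\le L+1,\qquad (q(x)|\xi(x))_o\ge L-\delta.$$
Such a point exists. Indeed, choose $w$ with $(w|\xi(x))_o\ge L+1$, and approximate the point of $[o,w]$ at distance $L+1/2$ from $o$.

Partition according to the value of $q(x)$. Suppose $x$ and $gx$ are joined and $q(x)=q(gx)=q$. Then $d(o,go)\le r$ and $g\xi(x)=\xi(gx)$, so
$$(gq|\xi(gx))_o\ge (gq|g\xi(x))_{go}-r\ge L-\delta-r.$$
Hence $(q|gq)_o\ge L-r-2\delta$, and
$$d(q,gq)\le (L+1)+(L+1+r)-2(L-r-2\delta)=r'.$$
So $g$ moves both $o$ and $q$ by at most $r'$, and there are at most $N$ such elements.

For the last assertion, suppose $d_\sigma$ is bounded on $\cS\resto Y$. In case (1) the classes of $\cS\resto Y$ are finite. In case (2) each class has a circumcenter, which is a vertex or the midpoint of an edge. In both cases each class of $\cS\resto Y$ determines, in a Borel way, a finite nonempty subset of its $\cR$-class. By (B3), $\cS\resto Y$ has a Borel transversal. So $Y$ is null if $\cS$ is nowhere smooth.
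\end{proof}

\section{Limit sets}\label{sec:limit}

When working in the class of $x$, we write $y$ for the point $\sigma_x(y)$ of $\sH_x$. Distances and Gromov products among such points and an invariant boundary section do not depend on the choice of $x$ in the class.

\subsection{The measure-preserving case}

This subsection proves the following.

\begin{prop}\label{prop:pmp}
Suppose $\cS$ is pmp, aperiodic and discrete, and fixes a boundary section $\xi$ defined on $X$. Then for a.e.\ $x$, the limit set $\cL_x=\cL_x(\cS)$ contains $\xi(x)$ and has at most two points.
\end{prop}

The idea is as follows. If there were two limit points besides $\xi$, some points of the class would lie near places where the limit set branches. Send each such point to the next one in the direction of $\xi$. Every point then has at most one parent and at least two children, which mass transport forbids.

We assume the hypotheses of the proposition for the next three lemmas.

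\begin{lem}\label{lem:proper}
Almost every $\cS$-class has finite $d_\sigma$-balls.
\end{lem}

\begin{proof}
Fix $r$, and let $Y$ be a piece of a partition witnessing discreteness for $2r$. Each $z\in X$ is within distance $r$ of at most one point of $Y\cap[z]_\cS$. By mass transport,
$$\int_Y\#\{z\in[y]_\cS:d_\sigma(y,z)\le r\}\,d\mu(y)\le1.\qedhere$$
\end{proof}

The next lemma is a variant of \cite[Theorem 1.1]{bowen} that needs no compactness.

\begin{lem}\label{lem:subset}
Let $F\subset X$ be Borel. For a.e.\ $x\in F$, every point of $\cL_x$ is a limit of points of $F\cap[x]_\cS$.
\end{lem}

\begin{proof}
For $z$ in the saturation of $F$, let $\pi(z)$ be a nearest point of $F\cap[z]_\cS$, chosen in a Borel way. By mass transport, $\pi$ is finite-to-one almost everywhere. Suppose $z_n\in[x]_\cS$ converges to $\eta\in\cL_x$. Then $\pi(z_n)$ takes each value finitely often, so $d(x,\pi z_n)\to\infty$ by Lemma \ref{lem:proper}. Since $x\in F$, we have $d(z_n,\pi z_n)\le d(z_n,x)$. Hence
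$$(z_n|\pi z_n)_x\ge\tfrac12 d(x,\pi z_n)\to\infty,$$
and $\pi(z_n)\to\eta$.
\end{proof}

From now on $\beta$ and $h$ are the height functions of Lemma \ref{lem:height}, taken with respect to $\xi(x)$. They are used only for estimates inside one class, so they need not be chosen measurably. Put
$$b(y,z)=(z|\xi)_y-(y|\xi)_z.$$
This function is Borel, and (H3) gives
\begin{equation}\label{eq:b}
|b(y,z)-(\beta(z)-\beta(y))|\le\delta.
\end{equation}

\begin{lem}\label{lem:fixed}
For a.e.\ $x$, $\xi(x)\in\cL_x$.
\end{lem}

\begin{proof}
Let $T$ be the Borel set of all $y$ such that $b(y,z)\le\delta$ for every $z\in[y]_\cS$. Suppose $\xi(x)\notin\cL_x$. Then $c=\sup_{y\in[x]_\cS}(y|\xi)_x$ is finite. By (H1) and (H3),
$$\beta(y)\le\beta(x)+2c+2\delta-d(x,y)\qquad(y\in[x]_\cS).$$
By Lemma \ref{lem:proper}, only finitely many points of the class lie above any given height. In particular $\beta$ attains a maximum on the class.

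By \eqref{eq:b}, $T\cap[x]_\cS$ contains the maximizers, and all its points have height within $2\delta$ of the maximum. So it is finite and nonempty. Since $\cS$ is nowhere smooth, this happens only for a null set of $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pmp}]
It remains to show that $|\cL_x|\le2$. Call $x$ an {\bf $s$-fork} if there are $\eta_1,\eta_2\in\cL_x$ with
$$(\eta_1|\xi)_x,\ (\eta_2|\xi)_x,\ (\eta_1|\eta_2)_x\ \le\ s.$$
The set of $s$-forks is analytic, hence measurable. If $|\cL_x|\ge3$, then $x$ is an $s$-fork for some integer $s$. Suppose, for a contradiction, that the $s$-forks are non-null. Put
$$t=s+3\delta,\qquad u=s+5\delta.$$
By discreteness there is a non-null Borel set $F$ of $s$-forks in which distinct equivalent points are more than $6u$ apart.

For equivalent points $q,z\in F$, say that $z$ is {\bf above} $q$ if $z\ne q$ and $(q|\xi)_z\le t$. If some point is above $q$, let $f(q)$ be a nearest such point, breaking ties by a Borel linear order. This defines a partial Borel map from $F$ to $F$. We show that a.e.\ $y\in F$ has two preimages.

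Fix $y\in F$ with its limit points $\eta_1,\eta_2$, and normalize $\beta(y)=0$. By Lemma \ref{lem:subset} there are $p_i\in F\cap[y]_\cS$ with $(p_i|\eta_i)_y>s+2\delta$. Gromov's inequality gives $(p_i|\xi)_y\le s+\delta$ and $(p_1|p_2)_y\le s+2\delta$. So by (H3),
\begin{equation}\label{eq:up}
h(p_i,y)\le s+2\delta.
\end{equation}
Since $d(p_i,y)+\beta(p_i)\ge0$, we also get from (H1) that
\begin{equation}\label{eq:apart}
h(p_1,p_2)\ge-(p_1|p_2)_y\ge-s-2\delta.
\end{equation}

Consider the points of $F$ that are lower than $y$ and close to the ray from $p_i$ to $\xi$:
$$W_i=\{q\in F\cap[y]_\cS:~\beta(q)<0,\ \ h(p_i,q)\le\beta(q)+u\}.$$
We have $p_i\in W_i$, because $h(p_i,p_i)=\beta(p_i)=2h(p_i,y)-d(p_i,y)<0$. By (H1), every $q\in W_i$ satisfies $d(p_i,q)\le2u-\beta(p_i)$, so $W_i$ is finite. Let $q_i$ be a point of $W_i$ of greatest height.

\medskip\noindent{\bf Claim 1}. $h(p_i,q_i)\le-2u$ and $h(q_i,y)\le t$. In particular, $y$ is above $q_i$.

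\begin{proof}[Proof of Claim 1]
By (H2) and \eqref{eq:up}, $h(q_i,y)\le u+\delta$. Since $q_i\ne y$,
$$\beta(q_i)=2h(q_i,y)-d(q_i,y)\le2u+2\delta-6u\le-3u.$$
Thus $h(p_i,q_i)\le-2u$. Using (H2) and \eqref{eq:up} again gives $h(q_i,y)\le s+3\delta=t$. By (H3), $(q_i|\xi)_y\le t$.
\end{proof}

\noindent{\bf Claim 2}. $f(q_i)=y$.

\begin{proof}[Proof of Claim 2]
By Claim 1, $z=f(q_i)$ is defined and $d(q_i,z)\le d(q_i,y)$. By (H3),
\begin{equation}\label{eq:z}
h(q_i,z)\le\beta(z)+t+\delta.
\end{equation}
So (H1) gives $\beta(z)-\beta(q_i)\ge d(q_i,z)-2(t+\delta)>u$. Hence $h(p_i,q_i)<\beta(z)$, and (H2) with \eqref{eq:z} gives $h(p_i,z)\le\beta(z)+u$. But $z$ is higher than $q_i$, so $z\notin W_i$. Therefore $\beta(z)\ge0$. On the other hand,
$$\beta(z)\le\beta(q_i)+d(q_i,y)=2h(q_i,y)\le2t.$$
Claim 1, \eqref{eq:z} and (H2) give $h(y,z)\le\beta(z)+u$. So
$$d(y,z)=2h(y,z)-\beta(z)\le2t+2u<6u.$$
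Both points lie in $F$, so $z=y$.
\end{proof}

If $q_1=q_2$, then Claim 1 and (H2) give $h(p_1,p_2)\le-2u+\delta$, contrary to \eqref{eq:apart}. So $y$ has two preimages. Mass transport now yields
$$2\mu(F)\le\int_F|f^{-1}(y)|\,d\mu(y)\le\mu(F),$$
a contradiction.
\end{proof}

\subsection{The nonsingular case}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $E_x=\{\xi_1(x),\dots,\xi_{k(x)}(x)\}$ be any $\cS$-invariant finite field, listed without repetition. Give
$$\widetilde X=\{(x,i,t):~x\in X,\ 1\le i\le k(x),\ 0<t<1\}$$
the probability measure $k(x)^{-1}\,d\mu(x)\,dt$. Define $\widetilde\cS$ by declaring $(x,i,t)$ and $(y,j,t')$ equivalent when
$$(x,y)\in\cS,\qquad \alpha(y,x)\xi_i(x)=\xi_j(y),\qquad t'=t/D(y,x).$$
Since $k$ is $\cS$-invariant, the definition of $D$ shows that $\widetilde\cS$ is pmp. The class of $(x,i,t)$ projects bijectively onto
$$C_x^t=\{y\in[x]_\cS:~D(y,x)>t\}.$$

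This set contains $x$. If it is finite, then $D(\cdot,x)$ attains its maximum over $[x]_\cS$ at finitely many points, and the set of these points depends only on the class. Since $\cS$ is nowhere smooth, this occurs only for a null set of $x$. So $\widetilde\cS$ is aperiodic.

Pull back the bundle, the action and $\sigma$ to $\widetilde X$. The relation $\widetilde\cS$ fixes the boundary section $(x,i,t)\mapsto\xi_i(x)$. It is also discrete, since two distinct equivalent points with the same index $i$ project to distinct $\Stab(\xi_i)$-equivalent points of $X$.

By Proposition \ref{prop:pmp}, for a.e.\ $(x,t)$ the limit set of $\sigma_x(C_x^t)$ contains $E_x$ and has at most two points. These limit sets increase to $\cL_x(\cS)$ as $t\downarrow0$. Hence
$$E_x\subset\cL_x(\cS),\qquad|\cL_x(\cS)|\le2\qquad\text{for a.e. }x.$$

Where $\cL_x(\cS)$ has a point other than $\xi_1(x)$, a sequence converging to that point can be selected measurably by (B4). So $\cL(\cS)$ is a finite field. It is $\cS$-invariant by the cocycle identity for $D$. Since $E$ was arbitrary, it is the largest such field.
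\end{proof}

\section{Maximal subrelations}\label{sec:maximal}

\subsection{Elementary subrelations}

\begin{lem}\label{lem:same}
Suppose the action is discrete at infinity, $\cS\le\cT\le\cR$, $\cS$ is nowhere smooth and $\cT$ is elementary. Then $\cL(\cS)=\cL(\cT)$.
\end{lem}

\begin{proof}
Both relations are nowhere smooth and elementary. By definition $\cL(\cS)\subset\cL(\cT)$. By Theorem \ref{thm:limit} applied to $\cT$, the field $\cL(\cT)$ is finite and $\cT$-invariant, hence $\cS$-invariant. By the same theorem applied to $\cS$, it is contained in $\cL(\cS)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
$$\cM=\{(x,y)\in\cR:~\alpha(x,y)\cL_y(\cS)=\cL_x(\cS)\}.$$
By Theorem \ref{thm:limit}, this is an elementary subrelation containing $\cS$. If $\cT\ge\cS$ is elementary, then $\cT$ preserves $\cL(\cT)=\cL(\cS)$, so $\cT\le\cM$.

Now suppose $\cS\cap\phi\cS$ is nowhere smooth. For a finite field $E$, put $(\phi E)_{\phi x}=\alpha(\phi x,x)E_x$. This operation is an inclusion-preserving bijection from $\cS$-invariant fields to $\phi\cS$-invariant fields. So $\cL(\phi\cS)=\phi\cL(\cS)$ by Theorem \ref{thm:limit}. By Lemma \ref{lem:same},
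$$\phi\cL(\cS)=\cL(\phi\cS)=\cL(\cS\cap\phi\cS)=\cL(\cS).$$
Thus the graph of $\phi$ lies in $\cM$.
\end{proof}

\subsection{Amenable subrelations}

The next lemma is Adams's barycenter argument, with horofunctions in place of a compact boundary. It holds for every action.

\begin{lem}\label{lem:elementary}
An amenable nowhere elliptic subrelation $\cS$ is elementary.
\end{lem}

\begin{proof}
Let $K_x$ be the horofunction compactification of $\sH_x$ (Lemma \ref{lem:horo}). Evaluation at the dense sections makes these spaces a measurable field of compact metrizable spaces, on which $\cR$ acts by homeomorphisms. By amenability there is an $\cS$-invariant field $\nu_x\in\Prob(K_x)$.

Let $a(x)$ be the $\nu_x$-measure of the functions that are bounded below. It is $\cS$-invariant. Suppose it is positive on a non-null set. Then for some $k$ there is a non-null set $Y$ of points $x$ with
$$\nu_x\{\varphi\text{ bounded below}:~d(\sigma(x),C(\varphi))\le k\}>a(x)/2.$$
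For equivalent $x,y\in Y$, these two events must intersect once they are transported to the same fiber. So $d_\sigma(x,y)\le2k+4\delta+2$, contrary to hypothesis. Hence almost every $\varphi$ determines a boundary point $\xi_\varphi$.

Next let $a'(x)$ be the $\nu_x^{\otimes3}$-measure of the triples with three distinct boundary points. Suppose it is positive on a non-null set. Then for some $k$ there is a non-null set $Y$ of points $x$ for which the triples having $\sigma(x)$ as a $k$-center have measure more than $a'(x)/2$. Equivalent points of $Y$ are $k$-centers of a common triple. By Lemma \ref{lem:center}, $d_\sigma$ is bounded on $\cS\resto Y$, again a contradiction.

So the law of $\xi_\varphi$ is carried by at most two atoms. By (B4) these atoms form a finite field, and this field is $\cS$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amenable}]
Every extension of $\cS$ is nowhere elliptic. So $\cS$ and its amenable extensions are elementary by Lemma \ref{lem:elementary}, and they lie in $\cM$ by Theorem \ref{thm:main}.

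Suppose $\cS$ preserves a field of two-point sets. By Theorem \ref{thm:limit} this field is $\cL(\cS)$. Write it as $\{\xi,\eta\}$. The subrelation $\cM_0=\cM\cap\Stab(\xi)$ has index at most two in $\cM$, and it fixes both $\xi$ and $\eta$.

Partition $X$ into countably many sets $Y$ with the following property: for some $s$, we have $(\xi|\eta)_{\sigma(x)}\le s$ on $Y$, and distinct $\cM_0$-equivalent points of $Y$ are more than $2s+8\delta$ apart. Let $y\ne z$ be such points. If $w$ is close enough to $\eta$, then $(w|\xi)_y$ and $(w|\xi)_z$ are at most $s+\delta$. By (H3) and (H2),
$$h(y,z)\le\max\{\beta(y),\beta(z)\}+s+3\delta.$$
So (H1) gives $|\beta(y)-\beta(z)|>2\delta$.

By \eqref{eq:b}, the Borel condition $b(y,z)>0$ therefore orders each class of $\cM_0\resto Y$ like an interval of $\Z$. The successor map generates $\cM_0\resto Y$, so this relation is amenable. By (B2), $\cM_0$ and $\cM$ are amenable.
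\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
In case (1) we use the action on the trees, and in case (2) the proper action on the leaves. In case (3) we use the proper action of the group on a proper hyperbolic space whose boundary is the Bowditch boundary. For the mapping class group we use the curve graph, on which the action is acylindrical \cite{bowditch}. By Proposition \ref{prop:examples} and Theorem \ref{thm:amenable}, it suffices to show that a subrelation $\cM$ with an invariant finite field $E$ is amenable.

We construct Borel families $\lambda_n^x\in\Prob([x]_\cR)$ with $\|\lambda_n^x-\lambda_n^y\|_1\to0$ for $(x,y)\in\cM$. Pushing these forward by the maps of (B3) then gives Reiter functions for $\cM$.

A tree or a hyperbolic graph of bounded degree carries probability vectors $m_n(x,\xi)$ on its vertices, defined from the graph structure alone, with $\|m_n(x,\xi)-m_n(y,\xi)\|_1\to0$. For a tree, take uniform measure on the first $n$ vertices of the ray from $x$ to $\xi$. For bounded degree, see \cite{kaimanovich}. In cases (1) and (2), let $\lambda_n^x$ be the average of $m_n(x,\xi)$ over $\xi\in E_x$.

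In the remaining cases the action of $G$ on $\partial\cH$ is amenable for every quasi-invariant probability measure $\nu$, by Ozawa \cite{ozawa} and Kida \cite{kida} respectively. That is, there are Borel maps $m_n:\partial\cH\to\Prob(G)$ with
$$\|g\,m_n(\xi)-m_n(g\xi)\|_1\to0\qquad\text{for all $g$ and $\nu$-a.e. }\xi.$$
Choose $\nu$ dominating the laws of the sections that list $E$, and put
$$\lambda_n^x=\frac1{|E_x|}\sum_{\xi\in E_x}\sum_{g\in G}m_n(\xi)(g)\,\delta_{g^{-1}x}.\qedhere$$
\end{proof}

\subsection{Two examples}

\begin{example}[Some discreteness is needed]\label{ex:SL2}
Let $G=SL_2(\Z[1/2])$ act on the Bruhat--Tits tree of $\mathbb{Q}_2$, and let $\cR$ come from a free pmp action of $G$. The matrix $\mathrm{diag}(2,1/2)$ translates along the line with endpoints $0$ and $\infty$. Its orbit relation $\cS$ is nowhere elliptic by Poincar\'e recurrence. The upper and lower triangular subgroups give two amenable elementary extensions of $\cS$, and together they generate $\cR$.

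However, $\cR$ is not elementary. Indeed, an $\cS$-invariant finite field lies in $\{0,\infty\}$. Otherwise we could adjoin these two points, and Lemma \ref{lem:center} would bound $d_\sigma$ on the restriction of $\cS$ to a non-null set. But some element of $G$ moves $\{0,\infty\}$ off itself.
\end{example}

\begin{example}[Elementary does not imply amenable]\label{ex:horoball}
Every finitely generated group acts properly on the combinatorial horoball over its Cayley graph. This is a locally finite hyperbolic graph with one boundary point \cite{gm}. So the orbit relation of any free ergodic pmp action of an infinite such group satisfies the Main Assumption of \cite{bowen}, and it is elementary.

For $SL_3(\Z)$ this relation is not amenable, and it does not have rank 1 \cite[Corollary 4.6]{bowen}. The step in \cite{bowen} that needs a further hypothesis is Proposition 2.10, which is adapted from the bounded-degree setting of \cite{kaimanovich}.
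\end{example}

\subsection{Rank 1}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $\cM_1,\cM_2$ be maximal amenable subrelations containing an aperiodic subrelation $\cS_0$. It suffices to show that they generate an amenable relation.

Since $\cS_0$ is aperiodic, there are a Borel partition $X=Y_1\sqcup Y_2$ and an involution $\phi\in[\cS_0]$ exchanging $Y_1$ and $Y_2$ \cite[\S7]{km}. Put
$$\cS=(\cM_1\resto Y_1)\sqcup(\cM_2\resto Y_2).$$
This relation is amenable. It contains $(\cS_0\resto Y_1)\sqcup(\cS_0\resto Y_2)$, which is aperiodic and invariant under $\phi$. So $\cS$ is aperiodic and $\phi\in N^q(\cS)$. By hypothesis, $\cS$ and $\phi$ generate an amenable relation.

Every point can be moved into $Y_i$ by $\phi$ or by the identity, without leaving its $\cM_i$-class. So this amenable relation contains both $\cM_1$ and $\cM_2$.
\end{proof}

\section{Von Neumann subalgebras}\label{sec:vN}

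The construction imitates Example \ref{ex:SL2}. The unitary $t$ plays the part of the diagonal matrix. It shifts a sequence of commuting symmetries, except at one place. The two halves of the sequence play the part of the two unipotent subgroups.

\begin{proof}[Proof of Theorem \ref{thm:vN}]
Let $\F_2=\langle a,c\rangle$ act on $\{\pm1\}^\Z$ with its uniform product measure, where $a$ is the shift and $c$ changes the sign of coordinate $0$. Let $X$ be the product of this action with a Bernoulli shift of $\F_2$. The action on $X$ is free, ergodic and pmp.

Write $z_k\in L^\infty(X)$ for the coordinate functions and $u_g\in M$ for the group unitaries. With the appropriate direction of the shift,
$$u_az_ku_a^*=z_{k+1},\qquad u_cz_0u_c^*=-z_0,\qquad u_cz_ku_c^*=z_k\quad(k\ne0).$$
Put
$$p=\frac{1+z_0}2,\qquad v=pu_c+u_c^*p,\qquad w=\frac{z_0+v}{\sqrt2},\qquad t=wu_a.$$
Since $u_cpu_c^*=1-p$, the element $v$ is a self-adjoint unitary that anticommutes with $z_0$ and commutes with every other $z_k$. Hence $w$ is a self-adjoint unitary, $wz_0w=v$, and $w$ commutes with $z_k$ for $k\neq0$. So $t$ is unitary and
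\begin{equation}\label{eq:t}
tz_kt^*=z_{k+1}\quad(k\ne-1),\qquad tz_{-1}t^*=v.
\end{equation}
Define $P=W^*(t,z_0)$ and $Q=W^*(t,z_{-1})$.

\medskip\noindent{\bf Claim 1}. $P$ and $Q$ are amenable.

\begin{proof}[Proof of Claim 1]
By \eqref{eq:t}, $t^nz_0t^{-n}=z_n$ for $n\ge0$. Any two of the elements $t^nz_0t^{-n}$, $n\in\Z$, can be conjugated into this commuting family by one power of $t$. So they generate an abelian algebra, which $t$ normalizes. An algebra generated by an abelian subalgebra and one normalizing unitary is amenable \cite[\S6]{connes}. So $P$ is amenable. The argument for $Q$ is the same, using $t^{-n}z_{-1}t^n=z_{-1-n}$ for $n\ge0$.
\end{proof}

\noindent{\bf Claim 2}. $P$ and $Q$ generate a non-amenable algebra.

\begin{proof}[Proof of Claim 2]
The algebra they generate contains $z_0$ and $v=tz_{-1}t^*$. So it contains $w$ and $u_a=wt$. A nonempty alternating product of $v$ and nonzero powers of $u_a$ is a sum of terms $fu_g$, where $f\in L^\infty(X)$ and $g$ is a nonempty reduced word. Its trace is therefore zero. Thus $u_a$ and $v$ generate a copy of $L(\Z*\Z/2\Z)$, which is not amenable.
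\end{proof}

Finally, let $e:\F_2\to\Z$ be the homomorphism with $e(a)=1$ and $e(c)=0$. The Fourier support of $t^n$ lies in $e^{-1}(n)$. So $t$ is a Haar unitary. Moreover, if $m,m'$ have finite Fourier support, then $E_{L^\infty(X)}(mt^nm')=0$ for all large $|n|$. The convergence for general $m,m'$ follows by Kaplansky's density theorem.

This convergence is Popa's criterion for the absence of an intertwining corner \cite{popa}. By Zorn's lemma $P$ and $Q$ have maximal amenable extensions, and these are distinct by Claim 2.
\end{proof}

\appendix

\section{Hyperbolic geometry}\label{app:geometry}

Let $\cH$ be a separable geodesic hyperbolic space. The Gromov product is
$$(p|q)_o=\tfrac12\big(d(o,p)+d(o,q)-d(p,q)\big).$$
It is extended to $\overline\cH=\cH\cup\partial\cH$ by taking the infimum of limits inferior over convergent sequences. It is $1$-Lipschitz in $o$, and in $p$ when $p\in\cH$. We choose $\delta\ge1$ so that {\bf Gromov's inequality}
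$$(a|c)_o\ge\min\{(a|b)_o,(b|c)_o\}-\delta$$
holds for all $a,b,c\in\overline\cH$; see \cite[III.H.3]{bh}. It follows that if $w_n\to\xi\in\partial\cH$ and $p\in\cH$, then
\begin{equation}\label{eq:lim}
(p|\xi)_o\le\liminf_n\,(p|w_n)_o\le\limsup_n\,(p|w_n)_o\le(p|\xi)_o+\delta.
\end{equation}

\subsection{Heights}

Given $\xi\in\partial\cH$, choose $w_n\to\xi$ so that
$$\beta(p)=\lim_n\big(d(o,w_n)-d(p,w_n)\big)$$
exists for all $p$. We call $\beta(p)$ the {\bf height} of $p$, and we may add any constant to $\beta$. Put
$$h(p,q)=\tfrac12\big(d(p,q)+\beta(p)+\beta(q)\big).$$
In a tree, this is the height at which the rays from $p$ and $q$ to $\xi$ meet.

\begin{lem}\label{lem:height}
For all $p,q,r\in\cH$:
\begin{itemize}
\item[(H1)] $\beta$ is $1$-Lipschitz and $d(p,q)=2h(p,q)-\beta(p)-\beta(q)$;
\item[(H2)] $h(p,r)\le\max\{h(p,q),h(q,r)\}+\delta$;
\item[(H3)] $(p|\xi)_q\le h(p,q)-\beta(q)\le(p|\xi)_q+\delta$.
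\end{itemize}
\end{lem}

\begin{proof}
(H1) is immediate. Since $h(p,q)=\lim_n\big(d(o,w_n)-(p|q)_{w_n}\big)$, (H2) follows from Gromov's inequality based at $w_n$. Since $h(p,q)-\beta(q)=\lim_n(p|w_n)_q$, (H3) follows from \eqref{eq:lim}.
\end{proof}

\subsection{Centers}

A point $p$ is a {\bf $k$-center} of three boundary points if their pairwise Gromov products at $p$ are all at most $k$.

\begin{lem}\label{lem:center}
Two $k$-centers $p,q$ of the same triple satisfy $d(p,q)\le2k+4\delta$.
\end{lem}

\begin{proof}
By Gromov's inequality, two of the three points, say $a$ and $b$, satisfy $(a|q)_p\le k+\delta$ and $(b|q)_p\le k+\delta$. Apply \eqref{eq:lim} to the identity $(w|p)_q=d(p,q)-(w|q)_p$. This shows that $(a|p)_q$ and $(b|p)_q$ are at least $d(p,q)-k-3\delta$. So $k\ge(a|b)_q\ge d(p,q)-k-4\delta$.
\end{proof}

\subsection{Horofunctions}

The {\bf horofunction compactification} $K$ is the closure of the functions $d(\cdot,w)$ among $1$-Lipschitz functions modulo constants, under pointwise convergence. It is compact and metrizable. The following lemma is a form of the local minimum map of \cite{mt}.

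\begin{lem}\label{lem:horo}
Let $\varphi\in K$. If $\varphi$ is bounded below, then $C(\varphi)=\{p:\varphi(p)<\inf\varphi+1\}$ has diameter at most $4\delta+2$. Otherwise, all sequences with $\varphi(p_n)\to-\infty$ converge to a single point $\xi_\varphi\in\partial\cH$.
\end{lem}

\begin{proof}
Gromov's inequality says that for $\varphi=d(\cdot,w)$,
$$\varphi(m)+d(p,q)\le\max\{\varphi(p)+d(m,q),\ \varphi(q)+d(m,p)\}+2\delta.$$
This passes to every $\varphi\in K$. Taking $m$ to be a midpoint of $p$ and $q$ proves the first assertion. Taking $m=o$ gives $2(p|q)_o\ge\varphi(o)-\max\{\varphi(p),\varphi(q)\}-2\delta$, which proves the second.
\end{proof}

\section{Measured equivalence relations}

We use the following standard facts; see \cite{km} for background.

\begin{itemize}
\item[(B1)] {\bf Mass transport.} If $\cS$ is pmp and $F\ge0$ is Borel on $\cS$, then
$$\int\sum_{y\in[x]_\cS}F(x,y)\,d\mu(x)=\int\sum_{x\in[y]_\cS}F(x,y)\,d\mu(y).$$

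\item[(B2)] {\bf Amenability.} A relation $\cS$ is amenable if it has Reiter functions, that is, Borel families $\lambda_n^x\in\Prob([x]_\cS)$ with $\|\lambda_n^x-\lambda_n^y\|_1\to0$ for a.e.\ $(x,y)\in\cS$. This is equivalent to hyperfiniteness off a null set \cite{cfw}. It implies that every action on a measurable field of compact metrizable spaces has an invariant field of probability measures \cite{zimmer}. Amenability passes to extensions of finite index, and it holds if it holds on each piece of a countable Borel partition.

\item[(B3)] {\bf Retractions.} By the Feldman--Moore theorem, $\cR$ is the orbit relation of a countable group $\{g_1,g_2,\dots\}$. Let $C$ be a nonempty subset of an $\cR$-class. Send a point $z$ of that class to $g_kz$, where $k$ is least with $g_kz\in C$. This map depends only on $C$, and it is Borel when $C$ ranges over the classes of a Borel subrelation.

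\item[(B4)] {\bf Measurability.} Gromov products of Borel sections and boundary sections are Borel, because they can be computed from the dense sections \cite[\S2.1]{bowen}. Analytic sets are measurable, and Borel relations admit measurable selections by the Jankov--von Neumann theorem \cite{kechris}. Such selections are Borel off a null set.
\end{itemize}

\end{document}
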